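\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}{Example}

\DeclareMathOperator{\Pf}{Pf}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Hankel Determinant and Pfaffian Solutions\\ for Gale--Robinson Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Gale--Robinson recurrences of every order, with arbitrary coefficients and nonzero initial values, by means of a generalized Catalan system. The solution is a block Hankel determinant when the right-hand side has two terms, and a Pfaffian when it has three. The determinant formula contains Yura's solution of the elliptic sequence. The Pfaffian formula contains the general Somos 6 and Somos 7, and so answers a question of Li.
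\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper gives closed formulae, of Hankel and Pfaffian type, for the solutions of all Gale--Robinson recurrences. Yura \cite{Yura} expressed the elliptic sequence by the Hankel determinants of a generalized Catalan sequence, and formulae of the same kind are now known for the general Somos 4 and Somos 5 \cite{CHX,Hone2021,ChangLiu}. The next two recurrences, Somos 6 and Somos 7, are reductions of the discrete BKP equation, so one expects Pfaffians in place of determinants. Li \cite[sec.~5]{Li} left the construction of these Pfaffians as an open problem. We show that one system of convolution equations, whose coefficients involve only the initial data, produces both the determinants and the Pfaffians in every order.

Section~\ref{sec:GR} recalls the recurrences and the earlier results. Section~\ref{sec:main} states the two main theorems and recovers Yura's formula from the first. Section~\ref{sec:Somos67} applies the second to Somos 6 and Somos 7, and section~\ref{sec:remarks} closes with some remarks. The theorems are proved in the appendix.

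\section{Gale--Robinson sequences and Somos sequences}
\label{sec:GR}

\subsection{Gale--Robinson sequence}

Let $p,q,r$ be positive integers and put $N:=p+q+r$. The \emph{Gale--Robinson recurrence} \cite{Gale} over a field $K$ is
\begin{equation}
s_ns_{n+N}=\alpha\, s_{n+p}s_{n+q+r}+\beta\, s_{n+q}s_{n+p+r}+\gamma\, s_{n+r}s_{n+p+q}\quad(n\ge0),
\label{eq:GR}
\end{equation}
with constants $\alpha,\beta,\gamma\in K$ and nonzero initial values $s_0,\dots,s_{N-1}\in K$. Every recurrence with two terms on the right,
\[
s_ns_{n+N}=\alpha\, s_{n+i}s_{n+N-i}+\gamma\, s_{n+j}s_{n+N-j}\quad(0<i<j\le N/2),
\]
is the case $(p,q,r)=(i,N-i-j,j)$, $\beta=0$. The general Somos 4, 5, 6 and 7 correspond to
\[
(p,q,r)=(1,1,2),\quad(1,1,3),\quad(2,1,3),\quad(2,1,4),
\]
with $\beta=0$ in the first two cases.

Fomin and Zelevinsky \cite{FZ} proved that each $s_n$ is a Laurent polynomial in the initial values. These polynomials enumerate perfect matchings \cite{Speyer,BPW} or groves \cite{CS} of graphs that grow with $n$. Kenyon and Wilson \cite{KW} gave Pfaffian formulae for groves, with entries taken from the response matrix of the graph, which changes with $n$. The equation \eqref{eq:GR} is a reduction of Miwa's discrete BKP equation \cite{Miwa}. Fedorov and Hone \cite{FH} used this fact to solve Somos 6 over $\mathbb{C}$ by a sigma function of genus two.

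\subsection{Hankel determinant solutions}

An elliptic sequence \cite{Ward} with $W_1=1$ satisfies the special Somos 4 equation
\begin{equation}
W_{n}W_{n+4}=W_2^2\,W_{n+1}W_{n+3}-W_3\,W_{n+2}^2 .
\label{eq:ES}
\end{equation}
Define the $(a,b,c)$-Catalan sequence by
\begin{equation}
a_0=a,\quad a_1=b,\quad a_2=c,\quad a_{n+1}=\sum_{i=0}^na_ia_{n-i}\quad(n\ge2),
\label{eq:abc}
\end{equation}
and suppose $W_2^4=\sigma(2ab-c)$ with $\sigma=\pm1$. Yura's theorem \cite{Yura} says that \eqref{eq:ES} is solved by
\begin{equation}
W_{2k+1}=(-1)^k\det(a_{1+i+j})_{i,j=0}^{k-1},\qquad
W_{2k+2}=\sigma^kW_2\det(a_{2+i+j})_{i,j=0}^{k-1}.
\label{eq:Yura}
\end{equation}

Earlier, Xin \cite{Xin} had found a Hankel determinant for the original Somos 4 sequence, and Chang and Hu \cite{ChangHu} had treated a family conjectured by Barry \cite{Barry}. Chang, Hu and Xin \cite{CHX} solved Somos 4 and Somos 5 for general data. Chang and Liu \cite{ChangLiu} solved the bilateral problem for these two recurrences, and Liu, Wang and Zhang \cite{LWZ} settled many further conjectures of Barry on Somos 4.

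For higher orders, the known results start from a quadratic series and derive a recurrence. Continued fractions on hyperelliptic curves give Hankel determinants in every genus \cite{Hone2021,HRV}. In genus two they lead to Somos 8 relations, and to Somos 6 relations for special parameters \cite{Poorten,Hone2021}. Particular solutions of some Gale--Robinson recurrences also arise from $q$-deformed numbers \cite{OP}. Beyond Somos 5, we know of no formula like \eqref{eq:Yura} for arbitrary coefficients and initial values.

\section{Solution of Gale--Robinson sequence by Hankel determinant and Pfaffian}
\label{sec:main}

\subsection{Main theorems}

The equation \eqref{eq:GR} is unchanged when the pairs $(p,\alpha)$, $(q,\beta)$, $(r,\gamma)$ are permuted. Unless all three coefficients vanish, we may therefore assume $\gamma\neq0$. We do so, and put
\[
\lambda:=\beta/\gamma,\qquad \kappa:=-\alpha\lambda .
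\]

The role of \eqref{eq:abc} is played by power series
\[
u_n=\sum_{m\ge0}u_{n,m}z^m\quad(0\le n<N),\qquad y_0,\dots,y_{q-1}
\]
in $K[[z]]$, where the subscript of $y$ is read modulo $q$. We fix
\begin{equation}
u_n:=s_{n+p}\quad(0\le n<q),
\label{eq:norm}
\end{equation}
and introduce the convolution
\begin{equation}
v_n:=\sum_{m\ge0}u_{n,m}\,z^m\,y_{n+mp}.
\label{eq:v}
\end{equation}
If $q=1$, then $v_n$ is the ordinary product $u_ny_0$. The $N$ unknown series $u_q,\dots,u_{N-1}$, $y_0,\dots,y_{q-1}$ are defined by the $N$ equations
\begin{align}
s_{n+p}u_{n+q}&=s_{n+p+q}u_n+z\,(s_nu_{n+p+q}+\alpha\lambda s_{n+q}u_{n+p}) &&(0\le n<r),
\label{eq:A}\\
s_{n+p+r}v_n&=s_{n+p}u_{n+r}+z\,(\lambda s_nu_{n+p+r}+\alpha s_{n+r}v_{n+p}) &&(0\le n<q),
\label{eq:B}\\
s_nu_{n+q+r}&=\alpha s_{n+q+r}v_n+\beta s_{n+q}u_{n+r}+\gamma s_{n+r}v_{n+q} &&(0\le n<p).
\label{eq:C}
\end{align}
We call \eqref{eq:norm}--\eqref{eq:C} the \emph{$(p,q,r)$-Catalan system}. Of the terms $s_n$, only the initial values $s_0,\dots,s_{N-1}$ occur in it.

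The system is an explicit recursion. Suppose that all coefficients of degree less than $m$ are known. The coefficients of $z^m$ are then obtained in the following order:
\begin{enumerate}
\item \eqref{eq:A} gives those of $u_q,\dots,u_{q+r-1}$ in turn;
\item \eqref{eq:B} gives those of $y_0,\dots,y_{q-1}$, because $v_n=s_{n+p}y_n$ for $n<q$;
\item \eqref{eq:C} gives those of $u_{q+r},\dots,u_{N-1}$ in turn.
\end{enumerate}
Hence there is a unique solution. Its coefficients are polynomials in $\alpha,\lambda,\gamma$ and $s_0^{\pm1},\dots,s_{N-1}^{\pm1}$ with nonnegative integer coefficients.

For the determinant formula, we interlace $u_q,\dots,u_{q+p-1}$ into one sequence $\{\mu_t\}_{t\ge0}$ by
\begin{equation}
\mu_{n+mp}:=u_{n+q,m}/s_n\quad(0\le n<p,\ m\ge0),
\label{eq:mu}
\end{equation}
and define
\begin{equation}
H^{(h)}_k:=
\begin{vmatrix}
\mu_h&\mu_{h+p}&\cdots&\mu_{h+(k-1)p}\\
\mu_{h+q}&\mu_{h+q+p}&\cdots&\mu_{h+q+(k-1)p}\\
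\vdots&\vdots&&\vdots\\
\mu_{h+(k-1)q}&\mu_{h+(k-1)q+p}&\cdots&\mu_{h+(k-1)(p+q)}
\end{vmatrix},
\qquad H^{(h)}_0:=1 .
\label{eq:H}
\end{equation}
The matrix $(\mu_{h+qi+pj})$ is block Hankel with $p\times q$ blocks. It is an ordinary Hankel matrix when $p=q=1$.

\begin{Theorem}
\label{thm:H}
Let $\alpha\beta=0$. The sequence given by
\begin{equation}
s_{h+k(p+q)}=s_h\,H^{(h)}_k\qquad(0\le h<p+q,\ k\ge0)
\label{eq:solH}
\end{equation}
has the prescribed initial values and satisfies \eqref{eq:GR} for all $n\ge0$.
\end{Theorem}

For the Pfaffian formula, put $\psi_n:=u_n/s_n$, and write
\[
f\wedge g:=f(z)g(w)-f(w)g(z)\in K[[z,w]]
\]
for $f,g\in K[[z]]$. Define $\Omega_0,\dots,\Omega_{p+q-1}\in K[[z,w]]$ by the linear equations
\begin{align}
\Omega_n&=\psi_n\wedge(z\psi_{n+p})+\kappa zw\,\Omega_{n+p}&&(0\le n<q),
\label{eq:O1}\\
\Omega_{n+q}&=\psi_n\wedge\psi_{n+q}+\kappa\,\Omega_n&&(0\le n<p).
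\label{eq:O2}
\end{align}
These again have a unique solution. In each total degree, \eqref{eq:O1} determines $\Omega_0,\dots,\Omega_{q-1}$ from lower degrees, and \eqref{eq:O2} then determines the others in turn. Each $\Omega_n$ is antisymmetric in $z$ and $w$.

Let $M^{(h)}_k$ be the $k\times k$ matrix whose $(i,j)$ entry is the coefficient of $z^iw^j$ in $\Omega_h$, for $0\le i,j<k$. Let $\ell^{(h)}_k$ be the row vector of the first $k$ coefficients of $\psi_h$. We set $P^{(h)}_0:=1$ and
\begin{equation}
P^{(h)}_k:=\Pf M^{(h)}_k\quad(k\text{ even}),\qquad
P^{(h)}_k:=\Pf\begin{pmatrix}0&\ell^{(h)}_k\\ -(\ell^{(h)}_k)^T&M^{(h)}_k\end{pmatrix}\quad(k\text{ odd}).
\label{eq:P}
\end{equation}

\begin{Theorem}
\label{thm:P}
Let $\alpha\beta\neq0$. The sequence given by
\begin{equation}
s_{h+kp}=s_h\,\kappa^{-\lfloor (k-1)^2/4\rfloor}\,P^{(h)}_k\qquad(0\le h<p,\ k\ge0)
\label{eq:solP}
\end{equation}
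has the prescribed initial values and satisfies \eqref{eq:GR} for all $n\ge0$.
\end{Theorem}

Together the two theorems cover every nonzero choice of $(\alpha,\beta,\gamma)$. They hold in every characteristic, require no extraction of roots, and remain valid when some later term $s_n$ vanishes. The recurrence is invariant under the reflection $s_n\mapsto s_{N-1-n}$, so the same formulae with reversed initial values give the terms of negative index.

\subsection{Generating functions}

Any sequence without zero terms can be written in the form \eqref{eq:solH} for exactly one sequence $\{\mu_t\}$. Indeed, the element of largest index in $H_k^{(h)}$ occurs only in the last entry, with cofactor $H^{(h)}_{k-1}$. The content of theorem~\ref{thm:H} is that, for a Gale--Robinson sequence, these elements obey a fixed convolution recursion. In particular they have an algebraic generating function, as the Catalan numbers do.

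\begin{Proposition}
\label{prop:alg}
The series $u_n$, $y_n$ and $\sum_t\mu_tz^t$ are algebraic over $K(z)$, and the series $\Omega_n$ are algebraic over $K(z,w)$.
\end{Proposition}

\begin{proof}
For $j\in\Z/q\Z$, let $f^{[j]}$ be the sum of the terms of $f$ whose degree is $j$ modulo $q$. Then $v_n=\sum_ju_n^{[j]}y_{n+jp}$. Splitting each of \eqref{eq:A}--\eqref{eq:C} into its $q$ parts gives $qN$ polynomial equations over $K[z]$ for the $qN$ parts of the unknown series. Order the equations and unknowns as in steps 1--3. At $z=0$ the Jacobian matrix is then triangular, and its diagonal entries are products of initial values, up to sign.

Thus the Jacobian determinant at the solution is a nonzero series. A solution of a square polynomial system with nonzero Jacobian determinant is algebraic over the field of coefficients \cite[ch.~VIII, \S5]{Lang}. This proves the claim for $u_n$ and $y_n$. The remaining claims follow from \eqref{eq:mu} and from Cramer's rule for \eqref{eq:O1}, \eqref{eq:O2}.
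\end{proof}

\subsection{Examples}

\begin{Example}[Elliptic sequence]
Take $(p,q,r)=(1,1,2)$, $\alpha=W_2^2$, $\beta=0$, $\gamma=-W_3$ and $s_n=W_{n+1}$, where $W_2W_3W_4\ne0$. Write $y=y_0$ and $\mu=u_1=\sum_t\mu_tz^t$. The Catalan system reads
\begin{align*}
zu_2&=W_2(\mu-W_3),& W_3u_2&=W_4\mu+zW_2u_3,\\
u_2&=y\,(W_4-zW_2W_3\mu),& u_3&=y\,(W_2^3W_4-W_3^2\mu).
\end{align*}
Eliminating $y$ and $u_3$ gives $W_3u_2-W_4\mu+zW_2W_3\mu^2=zW_2^4u_2$. Eliminating $u_2$ then gives
\[
\mu=W_3-W_2^4z+\frac{W_4/W_2+W_2^4}{W_3}\,z\mu-z^2\mu^2 .
\]
Now let $W_3=-b$, $W_4=\sigma cW_2$ and $W_2^4=\sigma(2ab-c)$. The coefficient of $z\mu$ becomes $-2\sigma a$, and comparison with \eqref{eq:abc} shows that $\mu_t=-(-\sigma)^ta_{t+1}$. The cases $h=0$ and $h=1$ of \eqref{eq:solH} are therefore the two formulae in \eqref{eq:Yura}. After substituting $c=2ab-\sigma W_2^4$, the equation \eqref{eq:ES} for these determinants is a polynomial identity in $a,b,W_2$ over $\Z$, so it also holds when $W_2W_3W_4=0$.
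\end{Example}

\begin{Example}[A recurrence of order seven]
Consider
\[
s_ns_{n+7}=s_{n+3}s_{n+4}+s_{n+2}s_{n+5},\qquad s_0=\dots=s_6=1,
\]
for which $s_7,\dots,s_{13}$ are $2,2,3,4,7,14,26$. With $(p,q,r)=(3,2,2)$, the system is $u_0=u_1=1$ and
\begin{gather*}
u_2=1+zu_5,\quad u_3=1+zu_6,\quad y_0=u_2+zv_3,\quad y_1=u_3+zv_4,\\
u_4=v_0+v_2,\quad u_5=v_1+v_3,\quad u_6=v_2+v_4 .
\end{gather*}
It gives
\[
u_2=1+2z+13z^2+\cdots,\quad u_3=1+3z+19z^2+\cdots,\quad u_4=2+8z+65z^2+\cdots,
\]
so that $\{\mu_t\}=\{1,1,2,2,3,8,13,19,65,\dots\}$. For $k=2$ and $h=0,1,2,3$, the determinants are
\[
\begin{vmatrix}1&2\\2&8\end{vmatrix}=4,\quad
\begin{vmatrix}1&3\\2&13\end{vmatrix}=7,\quad
\begin{vmatrix}2&8\\3&19\end{vmatrix}=14,\quad
\begin{vmatrix}2&13\\8&65\end{vmatrix}=26 .
\]
These are $s_{10},\dots,s_{13}$.
\end{Example}

\section{Solution for Somos 6 and Somos 7}
\label{sec:Somos67}

We now take $p=2$ and $q=1$, so that \eqref{eq:GR} becomes
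\begin{equation}
s_ns_{n+r+3}=\beta\,s_{n+1}s_{n+r+2}+\alpha\,s_{n+2}s_{n+r+1}+\gamma\,s_{n+3}s_{n+r}.
\label{eq:S67}
\end{equation}
This is the general Somos 6 for $r=3$ and the general Somos 7 for $r=4$. There is only one series $y=y_0$, and the convolutions are ordinary products. The Catalan system is $u_0=s_2$ and
\begin{equation}
\begin{aligned}
s_{n+2}u_{n+1}&=s_{n+3}u_n+z\,(s_nu_{n+3}+\alpha\lambda s_{n+1}u_{n+2})&&(0\le n<r),\\
s_2s_{r+2}\,y&=s_2u_r+z\,(\lambda s_0u_{r+2}+\alpha s_r\,yu_2),\\
s_nu_{n+r+1}&=\beta s_{n+1}u_{n+r}+y\,(\alpha s_{n+r+1}u_n+\gamma s_{n+r}u_{n+1})&&(n=0,1).
\end{aligned}
\label{eq:sys67}
\end{equation}
Solving the three equations \eqref{eq:O1}, \eqref{eq:O2} gives the Pfaffian solution asked for in \cite{Li}.

\begin{Corollary}
\label{cor:67}
Let $\alpha\beta\gamma\ne0$ and $\kappa=-\alpha\beta/\gamma$. Let $\psi_n=u_n/s_n$ be given by \eqref{eq:sys67}, and put
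\begin{align*}
\Omega_0&=\frac{\psi_0\wedge(z\psi_2)+\kappa zw\,(\psi_1\wedge\psi_2+\kappa\,\psi_0\wedge\psi_1)}{1-\kappa^3zw},\\
\Omega_1&=\psi_0\wedge\psi_1+\kappa\,\Omega_0 .
\end{align*}
Then \eqref{eq:S67} is solved by
\[
s_{2k+h}=s_h\,\kappa^{-\lfloor(k-1)^2/4\rfloor}P_k^{(h)}\qquad(h=0,1,\ k\ge0).
\]
\end{Corollary}

If a coefficient vanishes, theorem~\ref{thm:H} applies instead. For the original sequences, all coefficients and initial values equal $1$. Then $\kappa=-1$, $\psi_n=u_n$, and all the matrix elements are integers.

\begin{Example}[The original Somos 6]
The terms $s_6,\dots,s_{10}$ are $3,5,9,23,75$. The system \eqref{eq:sys67} is $u_0=1$ and
\begin{gather*}
u_{n+1}=u_n+z(u_{n+2}+u_{n+3})\quad(n=0,1,2),\qquad y=u_3+z(u_5+yu_2),\\
u_4=u_3+y(1+u_1),\qquad u_5=u_4+y(u_1+u_2).
\end{gather*}
From it we find
\[
u_1=1+2z+20z^2+340z^3+\cdots,\qquad u_2=1+6z+90z^2+1660z^3+\cdots,
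\]
and hence
\[
M^{(0)}_5=\begin{pmatrix}
0&1&6&90&1660\\
-1&0&-3&-56&-1070\\
-6&3&0&-57&-1224\\
-90&56&57&0&-2543\\
-1660&1070&1224&2543&0
\end{pmatrix},
\quad
M^{(1)}_4=\begin{pmatrix}
0&1&14&250\\
-1&0&3&56\\
-14&-3&0&57\\
-250&-56&-57&0
\end{pmatrix}.
\]
The borders are $\ell^{(0)}=(1,0,0,\dots)$ and $\ell^{(1)}=(1,2,20,\dots)$. Therefore
\begin{align*}
P^{(0)}_3&=-3=-s_6,\\
P^{(1)}_3&=1\cdot3-2\cdot14+20\cdot1=-5=-s_7,\\
P^{(0)}_4&=-57+6\cdot56-90\cdot3=9=s_8,\\
P^{(1)}_4&=57-14\cdot56+250\cdot3=23=s_9,\\
P^{(0)}_5&=3\cdot2543-56\cdot1224+1070\cdot57=75=s_{10}.
\end{align*}
\end{Example}

\begin{Example}[The original Somos 7]
The terms $s_7,\dots,s_{10}$ are $3,5,9,17$. With $r=4$ we find
\[
u_1=1+2z+12z^2+150z^3+\cdots,\qquad u_2=1+4z+36z^2+552z^3+\cdots,
\]
and
\[
M^{(0)}_5=\begin{pmatrix}
0&1&4&36&552\\
-1&0&-1&-16&-288\\
-4&1&0&-23&-488\\
-36&16&23&0&-1201\\
-552&288&488&1201&0
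\end{pmatrix}.
\]
This gives
\[
P^{(0)}_4=-23+64-36=5=s_8,\qquad P^{(0)}_5=1201-7808+6624=17=s_{10}.
\]
\end{Example}

\section{Concluding remarks}
\label{sec:remarks}

We have expressed every Gale--Robinson sequence by determinants or Pfaffians whose size is linear in $n$. Their elements do not depend on the size and have algebraic generating functions. The formulae also show directly that $s_n$ is a Laurent polynomial in the initial values. In the Pfaffian case they do not show that it is a polynomial in $\alpha,\beta,\gamma$, which is known from \cite{FZ}.

Two questions remain. The formula \eqref{eq:solP} degenerates at $\kappa=0$, and we do not have a single Pfaffian that specializes to \eqref{eq:solH} there. Also, the Catalan system is free of subtraction, so its coefficients count weighted trees. It would be interesting to relate these trees to the matchings and groves of \cite{Speyer,BPW,CS}.

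\appendix

\section{Proof of theorems \ref{thm:H} and \ref{thm:P}}
\label{sec:proof}

In the three propositions below, $\{s_n\}_{n\ge0}$ is a solution of \eqref{eq:GR} with no zero term. This assumption is removed at the end.

Several ingredients are taken from earlier work. Up to a gauge transformation, \eqref{eq:A}--\eqref{eq:C} is a reduction of the discrete Moutard system, the linear problem of the discrete BKP equation \cite{DJM,NS}; see \cite[appendix~A]{FH} for Somos 6. The series $\Omega_n$ is the skew potential of the Moutard transformation \cite{NS,Doliwa}. The row reduction in proposition~\ref{prop:H} follows the classical evaluation of Hankel determinants from a Stieltjes continued fraction, whose branched form is developed in \cite{PSZ}. Our contribution is to close the linear problem on the initial values by the convolution \eqref{eq:v}, and to obtain the matrix elements from the resulting finite system.

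We first extend the solution of the Catalan system. Keeping $y_0,\dots,y_{q-1}$ fixed, define $u_N,u_{N+1},\dots$ successively by \eqref{eq:C} for $n=p,p+1,\dots$, with $v_n$ always given by \eqref{eq:v}. This is possible because the right-hand side of \eqref{eq:C} involves only subscripts smaller than $n+q+r$.

\begin{Proposition}
\label{prop:ext}
The equations \eqref{eq:A} and \eqref{eq:B} hold for all $n\ge0$. Moreover, $u_{n,0}=s_{n+p}$ for all $n\ge0$.
\end{Proposition}

\begin{proof}
Put
\begin{align*}
A_n&:=s_{n+p}u_{n+q}-s_{n+p+q}u_n-z(s_nu_{n+p+q}+\alpha\lambda s_{n+q}u_{n+p}),\\
B_n&:=s_{n+p}u_{n+r}-s_{n+p+r}v_n+z(\lambda s_nu_{n+p+r}+\alpha s_{n+r}v_{n+p}),\\
C_n&:=s_nu_{n+q+r}-\alpha s_{n+q+r}v_n-\beta s_{n+q}u_{n+r}-\gamma s_{n+r}v_{n+q}.
\end{align*}
By construction $C_n=0$ for all $n\ge0$. Let $\tilde A_n$ be $A_n$ with every $u$ replaced by $v$.

Consider the $K$-linear map
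\[
T_n:\ \sum_mf_mz^m\longmapsto\sum_mf_mz^my_{n+mp}.
\]
It satisfies $T_nu_n=v_n$, $T_{n+q}=T_n$ and $T_n(zf)=zT_{n+p}f$. Hence $T_nA_n=\tilde A_n$, so $A_n=0$ implies $\tilde A_n=0$.

Next we state two identities for $n=0$. They remain true when $n$ is added to every subscript of $s,u,v,A,\tilde A,B,C$. Let
\[
\theta_1:=\alpha s_ps_{q+r},\qquad\theta_2:=\beta s_qs_{p+r},\qquad\theta_3:=\gamma s_rs_{p+q},
\]
so that $\theta:=s_0s_N=\theta_1+\theta_2+\theta_3$ by \eqref{eq:GR}. Then
\begin{align}
s_0s_pA_r+zs_0s_rC_p&=s_ps_{p+r}C_0+\gamma s_rs_{p+r}\tilde A_0-(\theta_1+\theta_3)B_0,
\label{eq:id1}\\
s_0s_pB_q-z\lambda s_0s_qC_p&=s_ps_{p+q}C_0+\beta s_qs_{p+q}B_0-(\theta_1+\theta_2)\tilde A_0.
\label{eq:id2}
\end{align}
Indeed, each side is a linear combination of the eight series in the table below. Using $\beta=\lambda\gamma$, we find that both sides have the coefficients shown.
\[
\begin{array}{c|cc}
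&\text{in \eqref{eq:id1}}&\text{in \eqref{eq:id2}}\\ \hline
v_0&0&0\\
v_p&-z\alpha s_r\theta&z\alpha\lambda s_q\theta\\
v_q&0&-s_p\theta\\
v_{p+q}&-z\gamma s_0s_rs_{p+r}&zs_0(\theta_1+\theta_2)\\
u_r&-s_p\theta&0\\
u_{p+r}&-z\lambda s_0(\theta_1+\theta_3)&z\lambda\beta s_0s_qs_{p+q}\\
u_{q+r}&s_0s_ps_{p+r}&s_0s_ps_{p+q}\\
u_N&0&0
\end{array}
\]

We now show by induction on $n$ that $A_m=0$ for $0\le m<n+r$ and $B_m=0$ for $0\le m<n+q$. For $n=0$ this is the Catalan system. If it holds for $n$, then $A_n=\tilde A_n=B_n=0$. The identities \eqref{eq:id1} and \eqref{eq:id2}, shifted by $n$, then give $A_{n+r}=B_{n+q}=0$, which completes the induction.

Finally, \eqref{eq:A} at $z=0$ says that $u_{n+q,0}/s_{n+p+q}=u_{n,0}/s_{n+p}$. This ratio is $1$ for $0\le n<q$ by \eqref{eq:norm}, and hence for all $n$.
\end{proof}

\begin{Proposition}
\label{prop:H}
If $\alpha\beta=0$, then $H^{(h)}_k=s_{h+k(p+q)}/s_h$ for $0\le h<p+q$ and $k\ge0$.
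\end{Proposition}

\begin{proof}
Fix $h$ and $k\ge1$, and set $u_{n,m}:=0$ for $m<0$. For $n\ge0$ and $e\in\Z$, define the row vector
\[
X(n,e):=\bigl(u_{n+q,\,e+j}/s_n\bigr)_{j=0}^{k-1}.
\]
Since $\alpha\lambda=0$, dividing \eqref{eq:A} by $s_ns_{n+p}$ gives
\begin{equation}
X(n,e)-X(n+p,e-1)=\frac{s_{n+p+q}}{s_ns_{n+p}}\,\bigl(u_{n,\,e+j}\bigr)_{j=0}^{k-1}.
\label{eq:X}
\end{equation}
If $n\ge q$, the right-hand side is a multiple of $X(n-q,e)$. If $n<q$ and $e\ge1$, it is zero, because $u_n$ is constant.

For $0\le i<k$, let $\mathcal X_i$ be the list of the vectors $X(n,e)$ with
\[
n\ge0,\qquad e\ge-i,\qquad n+ep=h+iq,
\]
ordered by increasing $n$. Its first member has $0\le n<p$, and by \eqref{eq:mu} it is row $i$ of the matrix in \eqref{eq:H}. Its last member is $X(h+i(p+q),-i)$.

Consider consecutive members $X(n,e)$ and $X(n+p,e-1)$ of $\mathcal X_i$, so that $e\ge1-i$. There are three cases.
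\begin{itemize}
\item If $i=0$, then $e\ge1$ and $n\le h-p<q$. The two members are equal.
\item If $i\ge1$ and $n<q$, then $ep=h+iq-n>0$. The two members are again equal.
\item If $i\ge1$ and $n\ge q$, they differ by a multiple of $X(n-q,e)$, which belongs to $\mathcal X_{i-1}$.
\end{itemize}
By induction on $i$, every member of $\mathcal X_i$ is row $i$ plus a linear combination of rows $0,\dots,i-1$.

We may thus replace row $i$ by $X(h+i(p+q),-i)$ for every $i$ without changing the determinant. The new matrix is upper triangular. By proposition~\ref{prop:ext}, its diagonal entry in row $i$ is $s_{h+(i+1)(p+q)}/s_{h+i(p+q)}$, and the product of these entries telescopes.
\end{proof}

\begin{Proposition}
\label{prop:P}
If $\alpha\beta\ne0$, then $P^{(h)}_k=\kappa^{\lfloor(k-1)^2/4\rfloor}s_{h+kp}/s_h$ for $0\le h<p$ and $k\ge0$.
\end{Proposition}

\begin{proof}
In terms of $\psi_n=u_n/s_n$, the equation \eqref{eq:A} reads
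\[
s_{n+p}s_{n+q}\,(\psi_{n+q}+\kappa z\psi_{n+p})=s_ns_{n+p+q}\,(\psi_n+z\psi_{n+p+q}),
\]
and it holds for all $n\ge0$ by proposition~\ref{prop:ext}. The two series in parentheses are proportional over $K$, so
\[
(\psi_n+z\psi_{n+p+q})\wedge(\psi_{n+q}+\kappa z\psi_{n+p})=0 .
\]
Put $F_n:=\psi_n\wedge(z\psi_{n+p})$ and $G_n:=\psi_n\wedge\psi_{n+q}$. Expanding, we obtain
\begin{equation}
G_n-\kappa zw\,G_{n+p}=F_{n+q}-\kappa F_n .
\label{eq:FG}
\end{equation}

Define
\[
S_n:=\sum_{m\ge0}(\kappa zw)^mF_{n+mp}\in K[[z,w]].
\]
Clearly $S_n=F_n+\kappa zwS_{n+p}$. Replace $n$ by $n+mp$ in \eqref{eq:FG}, multiply by $(\kappa zw)^m$ and sum over $m\ge0$. The left-hand side telescopes, and we get $G_n=S_{n+q}-\kappa S_n$. Thus $S_0,\dots,S_{p+q-1}$ satisfy \eqref{eq:O1} and \eqref{eq:O2}, and by uniqueness they equal $\Omega_0,\dots,\Omega_{p+q-1}$. With $\varphi_m:=z^m\psi_{h+mp}$, this gives
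\begin{equation}
\Omega_h=\sum_{m\ge0}\kappa^m\,\varphi_m\wedge\varphi_{m+1}.
\label{eq:sum}
\end{equation}

Let $k\ge1$, and let $U$ be the $k\times k$ matrix whose $(m,j)$ entry is the coefficient of $z^j$ in $\varphi_m$. It is upper triangular. By proposition~\ref{prop:ext}, its diagonal entries are $s_{h+(m+1)p}/s_{h+mp}$, so
\[
\det U=s_{h+kp}/s_h .
\]
The terms of \eqref{eq:sum} with $m\ge k-1$ do not contribute to $M^{(h)}_k$, because $z^k$ divides $\varphi_{m+1}$. Hence $M^{(h)}_k=U^TJU$, where $J$ is the skew tridiagonal matrix with superdiagonal $1,\kappa,\dots,\kappa^{k-2}$.

We use two standard facts. First, $\Pf(U^TJU)=\det U\,\Pf J$. Second, the Pfaffian of a skew tridiagonal matrix of even size is the product of its first, third, fifth, \dots\ superdiagonal entries. For $k=2d$ they give
\[
P^{(h)}_k=\kappa^{0+2+\dots+(2d-2)}\det U=\kappa^{d(d-1)}\det U .
\]
For $k=2d+1$, note that $\ell^{(h)}_k$ is the top row of $U$. The bordered matrix in \eqref{eq:P} is therefore $(1\oplus U)^TJ'(1\oplus U)$, where $J'$ is skew tridiagonal with superdiagonal $1,1,\kappa,\dots,\kappa^{k-2}$. This gives
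\[
P^{(h)}_k=\kappa^{1+3+\dots+(2d-1)}\det U=\kappa^{d^2}\det U .
\]
In both cases the exponent of $\kappa$ is $\lfloor(k-1)^2/4\rfloor$. The case $k=0$ is trivial.
\end{proof}

\begin{proof}[Proof of theorems \ref{thm:H} and \ref{thm:P}]
Regard $\alpha,\lambda,\gamma,s_0,\dots,s_{N-1}$ as indeterminates, with $\beta=\lambda\gamma$, and put
\[
R:=\Z[\alpha,\lambda,\gamma,s_0^{\pm1},\dots,s_{N-1}^{\pm1}].
\]
Let $R'$ be $R/(\alpha)$ or $R/(\lambda)$ for theorem~\ref{thm:H}, and $R[\kappa^{-1}]$ for theorem~\ref{thm:P}. In each case $R'$ is an integral domain. Over its field of fractions, \eqref{eq:GR} defines $s_n$ for all $n$. No term vanishes, since each is a quotient of nonzero polynomials with nonnegative integer coefficients.

Propositions~\ref{prop:H} and~\ref{prop:P} therefore apply over this field. They show that the right-hand sides of \eqref{eq:solH} and \eqref{eq:solP}, respectively, have the prescribed initial values and satisfy \eqref{eq:GR}. These right-hand sides belong to $R'$, because the recursions for $u_n$, $y_n$ and $\Omega_n$ divide only by initial values. So the initial conditions and \eqref{eq:GR} are identities in $R'$.

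The given data in $K$ define a ring homomorphism $R'\to K$, which commutes with these recursions. Applying it to the identities proves both theorems.
\end{proof}

\end{document}
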